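\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\be}{\mathbf e}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\Oe}{\Omega_\eps}
\newcommand{\He}{\mathcal H_\eps}
\newcommand{\Ce}{\mathcal C_\eps}
\newcommand{\Ke}{\mathcal K_\eps}
\newcommand{\Ie}{\mathcal I_\eps}
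\newcommand{\Qe}{\mathcal Q_\eps}
\newcommand{\Rs}{\mathscr R_\eps}
\newcommand{\Res}{\mathfrak R_\eps}
\newcommand{\af}{\mathfrak a}
\newcommand{\Err}{\mathrm{Err}_\eps}
\newcommand{\re}{\rho_\eps}
\newcommand{\ue}{u_\eps}
\newcommand{\te}{\vartheta_\eps}
\newcommand{\tf}{\vartheta}
\newcommand{\kf}{\kappa_{\mathrm f}}
\newcommand{\ks}{\kappa_{\mathrm s}}
\newcommand{\cH}{c_{\mathrm H}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\title{Optimal rates in the critical homogenization of a three-dimensional non-homogeneous thermoviscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how fast a non-homogeneous incompressible fluid with temperature-dependent viscosity, flowing past an $\eps$-periodic array of holes of size $\eps^3$ in a bounded domain, approaches its Brinkman limit. Pan and Wang proved the rate $O(\eps)$ and left its optimality open. The answer depends on the smoothness of the viscosity law $\mu$. If $\mu\in C^{1,\gamma}$ with $0<\gamma\le1$ and the data are well prepared, then the density, velocity, temperature and corrected velocity gradient converge at order $\eps^{1+\gamma}$. This exponent is optimal for every $\gamma$, and no nonzero effective flow is approached faster than $\eps^2$. If $\mu$ is only Lipschitz, the error is always $o(\eps)$, and no better bound holds for all such $\mu$. For $\mu\in C^{1,1}$ we identify the term of order $\eps^2$. It consists of a periodic Stokeslet field and a linearized flow driven by Hasimoto's correction to the drag. The estimates hold for all finite-energy weak solutions as long as the effective solution is strong. We construct such a solution locally in time for every Lipschitz initial density and solenoidal $H^2\cap H^1_0$ initial velocity, without further compatibility conditions.
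\end{abstract}

\section{Introduction}

Let $\Oe=\Omega\setminus\He$ be obtained from a bounded domain $\Omega\subset\R^3$ by removing the periodic family of holes $\He$ defined in \eqref{geom}. We study the system
\begin{equation}\label{micro}
\left\{\begin{aligned}
\partial_t\re+\dv(\re\ue)=0,\qquad \dv\ue&=0&&\text{in }(0,T)\times\Oe,\\
\partial_t(\re\ue)+\dv(\re\ue\otimes\ue)-\dv(2\mu(\te)\D\ue)+\nabla p_\eps&=\re f-\te g&&\text{in }(0,T)\times\Oe,\\
-\dv(\kappa_\eps\nabla\te)&=\ue\cdot g&&\text{in }(0,T)\times\Omega
\end{aligned}\right.
\end{equation}
for the density $\re$, velocity $\ue$, temperature $\te$ and pressure $p_\eps$. Here $\D v=\frac12(\nabla v+\nabla v^{\mathrm T})$, $g=\nabla F$ and $\kappa_\eps=\kf\mathbf 1_{\Oe}+\ks\mathbf 1_{\He}$. The velocity vanishes on $\partial\Oe$ and is extended by zero. The temperature has zero mean and zero flux through $\partial\Omega$.

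The holes have spacing $\eps$ and are copies of a reference hole $T_0$ at the critical size $\eps^3$. Their drag is described by the exterior problems
\[
-\Delta V^i+\nabla Q^i=0,\quad \dv V^i=0\ \text{ in }\R^3\setminus\overline{T_0},\qquad V^i|_{\partial T_0}=0,\qquad (V^i,Q^i)\to(\be_i,0)\ \text{ at infinity},
\]
through the symmetric positive definite matrix $(M_0)_{ij}=\int_{\R^3\setminus T_0}\nabla V^i:\nabla V^j$. The limit of \eqref{micro} is the Brinkman system
\begin{equation}\label{eff}
\left\{\begin{aligned}
\partial_t\rho+\dv(\rho u)=0,\qquad\dv u&=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)-\dv(2\mu(\tf)\D u)+\mu(\tf)M_0u+\nabla p&=\rho f-\tf g,\\
-\kf\Delta\tf&=u\cdot g
\end{aligned}\right.
\end{equation}
in $(0,T)\times\Omega$, with $u=0$ and $\partial_n\tf=0$ on $\partial\Omega$ and $\int_\Omega\tf=0$.

The closest earlier result is that of Pan and Wang \cite[Theorem~2.3]{PW}. For Lipschitz $\mu$ and an effective velocity in $W^{1,\infty}(0,T;W^{2,\infty})$, they bound the distance between \eqref{micro} and \eqref{eff} by the initial mismatch plus $O(\eps)$. They leave the optimality of this rate open in \cite[Remark~2.4]{PW}. Qualitative limits were obtained before in \cite{FLS,Pan}, and smaller and larger holes are treated in \cite{LPW} and \cite{PW2}. For the stationary Stokes system with constant viscosity in a bounded domain, the critical estimates of Allaire \cite{A1} and of Jing, Lu and Prange \cite{JLP} are also of order $\eps$. Feppon \cite{Fe} and Feppon and Jing \cite{FJ} developed higher-order models for that linear system in a periodic box. For $m$ independent random spheres, H\"ofer and Jansen \cite{HJ} found the optimal $L^2$ rates $m^{-\beta}$, $\beta<1/2$. In the periodic setting $m\sim\eps^{-3}$.

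We show that the optimal rate for \eqref{micro} is $\eps^2$ when $\mu$ is smooth, and we determine it on the whole scale from Lipschitz to $C^{1,1}$ laws. We keep the relative-energy scheme of \cite{PW} and replace the three steps that limit it to order $\eps$.

First, the corrector of \cite{PW} is truncated at distance $\eps/4$ from each hole, which costs $\eps$ in $H^1$. We match the exterior flow to Hasimoto's periodic fundamental solution \cite{Has} instead. This gives an explicit substitute for the periodic cell correctors of \cite{A3,JLP}. Its stress has zero mean on each cell, and Hardy's inequality turns this cancellation into a further power of $\eps$. Second, the convection of the corrector is integrated by parts against the effective density, and the remainder is split at distance $\eps^2$ from the holes. Third, a two-stage level-set iteration shows that the conductivity defect changes the temperature by only $O(\eps^3|\log\eps|)$ in $L^\infty$.

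One error can still exceed $\eps^2$. The holes sample the viscosity at the lattice points, so their total drag is a Riemann sum for the Brinkman term. A lacunary viscosity law can resonate with this sum, and this produces the matching lower bounds.

\paragraph{Organization of the paper.} The results are stated in Section~\ref{s:set}. Sections~\ref{s:res} and~\ref{s:th} treat the restriction operator and the temperature, and Section~\ref{s:rel} proves the upper bound. Lower bounds follow in Section~\ref{s:low} and the expansion in Section~\ref{s:exp}. Strong effective solutions are constructed in Appendix~\ref{s:app}.

\section{Problem formulation and main results}\label{s:set}

The geometry and data are those of \cite{PW}. The domain $\Omega$ is bounded, connected and of class $C^{2,\nu}$ with $0<\nu<1$. The hole $T_0\subset\subset B(0,1/8)$ is a simply connected $C^{2,\nu}$ domain with connected exterior. With $Y=(-\frac12,\frac12)^3$, $Y_k=\eps(k+Y)$ and $a=\eps^3$, put
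\begin{equation}\label{geom}
\Ke=\{k\in\Z^3:\overline{Y_k}\subset\Omega\},\qquad \He=\bigcup_{k\in\Ke}(\eps k+a\overline{T_0}),\qquad \Ce=\bigcup_{k\in\Ke}\overline{Y_k}.
\end{equation}
Thus $|\He|\le Ca^2$. Throughout the paper,
\begin{equation}\label{data}
\mu\in W^{1,\infty}(\R),\quad \inf\mu>0,\quad \kf,\ks>0,\quad f\in W^{1,\infty}((0,T)\times\Omega),\quad F\in W^{2,\infty}(\Omega).
\end{equation}
The initial density satisfies $0<\rho_{\min}\le\re^0\le\rho_{\max}$, with fixed $\rho_{\min}<\rho_{\max}$. The initial velocity $\ue^0\in L^2(\Oe)$ is solenoidal with zero normal trace. Microscopic densities are extended to $\He$ by $\rho_{\min}$.

Integrals and norms are over $\Omega$ unless a domain is shown. We write $\|\cdot\|_p$ for the $L^p$ norm and $L^pX$ for $L^p(0,T;X)$, and we sum over repeated indices. Constants $C,c>0$ do not depend on $\eps$, which is always sufficiently small. Set
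\[
\V=\{v\in H^1_0(\Omega;\R^3):\dv v=0\},\qquad \V^2=\V\cap H^2,\qquad \V_\eps=\{v\in\V:v=0\text{ in }\He\},
\]
and let $C^\infty_{c,\sigma}$ denote the smooth compactly supported fields in $\V$. For a scalar coefficient $b$, let
\[
\af_b(v,z)=\int 2b\,\D v:\D z+b\,M_0v\cdot z.
\]
For $v\in\V$, let $\Theta_\eps v$ and $\Theta v$ be the zero-mean solutions of
\[
\int\kappa_\eps\nabla\Theta_\eps v\cdot\nabla\varphi=\int (v\cdot g)\varphi=\kf\int\nabla\Theta v\cdot\nabla\varphi\qquad\text{for all }\varphi\in H^1(\Omega).
\]
They exist because $\int v\cdot\nabla F=0$. The $L^p$ and Schauder estimates for the Neumann problem give
\begin{equation}\label{Theta}
\|\Theta v\|_{H^2}\le C\|v\|_2,\qquad\|\Theta v\|_{W^{1,\infty}}\le C\|v\|_{H^1},\qquad\|\Theta v\|_{W^{2,\infty}}\le C\|v\|_{H^2}.
\end{equation}

\begin{definition}[Finite-energy weak solution]
We call $(\re,\ue,\te)$ a finite-energy weak solution of \eqref{micro} if the following hold. The density takes values in $[\rho_{\min},\rho_{\max}]$ and is a renormalized solution of the continuity equation in $\Omega$ with datum $\re^0$. The velocity belongs to $C_{\rm weak}([0,T];L^2)\cap L^2\V_\eps$, with $\ue(0)=\ue^0$, and $\te=\Theta_\eps\ue$. The momentum equation with datum $\re^0\ue^0$ holds against solenoidal fields in $C^1_c([0,T)\times\Oe)$. Finally, for a.e.\ $\tau$,
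\[
\frac12\int\re|\ue|^2(\tau)+\int_0^\tau\!\!\int2\mu(\te)|\D\ue|^2\le\frac12\int\re^0|\ue^0|^2+\int_0^\tau\!\!\int(\re f-\te g)\cdot\ue.
\]
\end{definition}

Such solutions exist for all $T$ by \cite[Proposition~2.5]{PW}. The next assumption is weaker than \cite[Assumption~2.2]{PW}.

\begin{assumption}[Strong effective solution]\label{ass}
System \eqref{eff} has a solution on $[0,T]$, with initial data $(\rho_0,u_0)$, such that
\[
\rho_{\min}\le\rho\le\rho_{\max},\qquad\rho\in W^{1,\infty}((0,T)\times\Omega),\qquad u\in L^\infty\V^2,\qquad\partial_tu\in L^2\V,\qquad\tf=\Theta u.
\]
\end{assumption}

Let $\Rs:\V\to\V_\eps$ be the restriction operator of Proposition~\ref{p:R}. We measure the initial mismatch and the error by
\begin{align*}
\Ie&=\|\re^0-\rho_0\|_2+\|\ue^0-u_0\|_2,\\
\Err&=\|\re-\rho\|_{L^\infty L^2}+\|\ue-u\|_{L^\infty L^2}+\|\te-\tf\|_{L^\infty(H^1\cap L^\infty)}+\|\ue-\Rs u\|_{L^2H^1}.
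\end{align*}
The data are \emph{well prepared} if $\Ie=O(\eps^2)$. An example is
\begin{equation}\label{canon}
\re^0=\rho_0\ \text{ in }\Oe,\qquad\ue^0=\Rs u_0.
\end{equation}
Let $\Pi_\eps\varphi$ equal the mean of $\varphi$ over $Y_k$ on each cell $Y_k$ with $k\in\Ke$, and zero elsewhere. The regularity of the viscosity enters through
\[
\omega_\eps(b)=\|\nabla b-\Pi_\eps\nabla b\|_{L^4(\Ce)}.
\]
In the three theorems below, $(\re,\ue,\te)$ is any family of finite-energy weak solutions.

\begin{theorem}[Optimal critical homogenization]\label{t:main}
Under \eqref{geom}, \eqref{data} and Assumption~\ref{ass},
\begin{equation}\label{main}
\Err\le C\bigl(\Ie+\eps^2+\eps\|\omega_\eps(\mu(\tf))\|_{L^2(0,T)}\bigr).
\end{equation}
In particular, $\Err\le C\Ie+o(\eps)$. If $\mu\in C^{1,\gamma}(\R)$ with $0<\gamma\le1$, then
\[
\Err\le C\bigl(\Ie+\eps^{1+\gamma}\bigr).
\]
\end{theorem}

To state the lower bounds, introduce the Oseen tensor and its periodic counterpart,
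\[
\Gamma(y)=\frac1{8\pi}\Bigl(\frac I{|y|}+\frac{y\otimes y}{|y|^3}\Bigr),\qquad G(y)=\sum_{m\in\Z^3\setminus\{0\}}\Bigl(I-\frac{m\otimes m}{|m|^2}\Bigr)\frac{e^{2\pi\mathrm i\,m\cdot y}}{4\pi^2|m|^2},
\]
and write $G_\eps=G(\cdot/\eps)$. The difference $G-\Gamma$ solves a Stokes system with constant force in $B(0,1)$, so it is smooth there. By cubic symmetry and Parseval's identity,
\begin{equation}\label{const}
(G-\Gamma)(0)=-\cH I,\qquad\int_YG^{\mathrm T}G=c_*^2I,\qquad c_*^2=\frac1{24\pi^4}\sum_{m\ne0}|m|^{-4}.
\end{equation}
The scalar $\cH$ was computed in \cite{Has}: $6\pi\cH\approx2.837$.

\begin{theorem}[Sharpness of all the rates]\label{t:low}
Fix $\Omega$, $T_0$, $\kf$, $\ks$ and $T$.
\begin{enumerate}
\item[(i)] Under the hypotheses of Theorem~\ref{t:main}, if $\Ie=o(\eps)$, then
\[
\liminf_{\eps\to0}\eps^{-2}\|\ue-u\|_{L^2L^2}\ge c_*\|M_0u\|_{L^2L^2}.
\]
If $u\not\equiv0$, then $\liminf\eps^{-2}\Err>0$ for every choice of microscopic initial data.
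\item[(ii)] Let $0<\gamma<1$. There are $\mu\in C^{1,\gamma}(\R)$, $f$ and $F$ satisfying \eqref{data}, and a smooth stationary solution of \eqref{eff}, such that for all well-prepared data
\[
\|\ue-u\|_{L^2L^2}\ge c\,\eps^{1+\gamma}\qquad\text{for }\eps=2^{-j}\text{ and all large }j.
\]
\item[(iii)] Let $0<\varpi(\eps)\to0$ as $\eps\to0$. There are $\mu\in C^1(\R)$, $f$ and $F$ satisfying \eqref{data}, and a smooth stationary solution of \eqref{eff}, such that for all well-prepared data
\[
\limsup_{\eps\to0}\frac{\|\ue-u\|_{L^2L^2}}{\eps\,\varpi(\eps)}=\infty.
\]
\end{enumerate}
\end{theorem}

The examples in (ii) and (iii) satisfy all the hypotheses of \cite[Theorem~2.3]{PW}.

The term of order $\eps^2$ involves a linearization of \eqref{eff}. With $A=\partial_tu+u\cdot\nabla u$ and $\mathcal L_bv=-\dv(2b\D v)+bM_0v$, it reads
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\partial_t\rho_1+u\cdot\nabla\rho_1+u_1\cdot\nabla\rho=0,\qquad\dv u_1=0,\qquad\tf_1=\Theta u_1,\\
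&\rho(\partial_tu_1+u\cdot\nabla u_1+u_1\cdot\nabla u)+\mathcal L_{\mu(\tf)}u_1+\mathcal L_{\mu'(\tf)\tf_1}u+\nabla p_1\\
&\hspace{50mm}=\rho_1(f-A)-\tf_1g-\cH\,\mu(\tf)M_0^2u.
\end{aligned}\right.
\end{equation}

\begin{theorem}[The term of order $\eps^2$]\label{t:exp}
In addition to the hypotheses of Theorem~\ref{t:main}, suppose that $\mu\in C^{1,1}(\R)$ and
\[
\eps^{-2}(\re^0-\rho_0,\ue^0-u_0)\rightharpoonup(\rho_1^0,u_1^0)\qquad\text{weakly in }L^2.
\]
For the data \eqref{canon} this holds with limit zero. Then \eqref{lin} has a unique weak solution $\rho_1\in L^\infty L^2$, $u_1\in L^\infty L^2\cap L^2\V$ with data $(\rho_1^0,u_1^0)$, and
\begin{align*}
\ue&=u+\eps^2(u_1-G_\eps M_0u)+o(\eps^2)&&\text{in }L^2L^2,\\
\te&=\tf+\eps^2\tf_1+o(\eps^2)&&\text{in }L^2(H^1\cap L^\infty).
\end{align*}
Moreover, $\eps^{-2}(\re-\rho)\rightharpoonup\rho_1$ weakly-$*$ in $L^\infty L^2$, and
\[
\lim_{\eps\to0}\eps^{-4}\|\ue-u\|^2_{L^2L^2}=\|u_1\|^2_{L^2L^2}+c_*^2\|M_0u\|^2_{L^2L^2}.
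\]
\end{theorem}

\begin{remark}[Comparison with the truncated corrector]
The restriction $\Rs'$ of \cite[Proposition~3.3]{PW} has the form $\Rs'v=W_\eps v-\beta'$. Here $W_\eps=I$ outside the balls $B(\eps k,\eps/4)$, and $\|\beta'\|_{H^1}\le C\|W_\eps-I\|_2\|\nabla v\|_\infty$. Integrating the bounds of \cite[Lemma~3.1]{PW} gives $\|W_\eps-I\|_2\le C\eps^2$. Hence the explicit initial data of \cite[Remark~2.4]{PW} are well prepared in our sense too.

For the gradient, the change of restriction is necessary. Let $u\not\equiv0$ be as regular as in \cite{PW}, with well-prepared data. Outside the balls, $\nabla(\Rs'u-u)=O(\eps^2)$ in $L^2$. On the same set, \eqref{N} and \eqref{R2} give $\nabla(\Rs u-u)=-\eps\chi u_i(\nabla(GM_0\be_i))(\cdot/\eps)+O(\eps^2)$. Since $\Err=o(\eps)$, it follows that $\|\ue-\Rs'u\|_{L^2H^1}\ge c\eps$.
\end{remark}

On a short time interval, Assumption~\ref{ass} holds automatically. The corresponding result \cite[Theorem~A.3]{PW} requires smooth data and a hierarchy of boundary compatibility conditions.

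\begin{proposition}[Local strong existence]\label{p:ex}
Assume \eqref{data}. If $\rho_0\in W^{1,\infty}(\Omega)$, $\rho_{\min}\le\rho_0\le\rho_{\max}$ and $u_0\in\V^2$, then Assumption~\ref{ass} holds on $[0,T_*]$ for some $T_*>0$.
\end{proposition}

\section{Solenoidal restriction with a periodic far field}\label{s:res}

Set $r(x)=\operatorname{dist}(x,\eps\Z^3)$ and $w=a/(a+r)$, so that $c\eps^2\le w\le1$. Integration in polar coordinates gives
\begin{equation}\label{w}
\|w\|_{5/2}\le C\eps^2,\qquad\|w\|_6\le C\eps,\qquad\|a^{-1}w^2\|_2\le C,\qquad\|a^{-1}w^2\|_{5/3}\le C\eps^{3/5}.
\end{equation}

\begin{lemma}[Cellwise Hardy estimates]
Let $D$ be $\Ce$ or one of its cells, let $p\in\{2,5/2\}$, and let $0<s\le\eps$. Then
\begin{gather}
\|r^{-1}(\varphi-\Pi_\eps\varphi)\|_{L^p(D)}\le C\|\nabla\varphi\|_{L^p(D)},\label{H1}\\
\|r^{-1}\varphi\|_{L^2(D\cap\{r<s\})}\le C\|\nabla\varphi\|_{L^2(D)}+C(s/a)^{1/2}\|\varphi\|_{L^2(D)},\label{H2}\\
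\|w\varphi\|_{L^2(\Ce)}\le C\eps^2(\|\varphi\|_2+\eps\|\nabla\varphi\|_2),\qquad
\|\varphi\|_{L^2(\He)}+\|w^2\varphi\|_{L^2(\Ce)}\le Ca\|\varphi\|_{H^1}.\label{H3}
\end{gather}
If $|\sigma|\le Car^{-2}$ and $\int_{Y_k}\sigma=0$, then, with all norms taken over $Y_k$,
\begin{equation}\label{H4}
\begin{aligned}
\Bigl|\int_{Y_k}\sigma m\varphi z\Bigr|\le{}& C\eps^2\|m\|_\infty\bigl(\|\nabla\varphi\|_2\|z\|_2+\|\varphi\|_2\|\nabla z\|_2+\eps\|\nabla\varphi\|_2\|\nabla z\|_2\bigr)\\
&+C\eps\|m-\Pi_\eps m\|_4\|\varphi\|_2\|z\|_4.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
On the unit cube, \eqref{H1} follows from Hardy's inequality, valid for $p<3$, and Poincar\'e's inequality. It is scale invariant. Adding the contribution of the mean and using $\int_{B(0,s)}|x|^{-2}=4\pi s$ gives \eqref{H2}. The case $s=\eps$ and the bound $w\le a/r$ give the first estimate in \eqref{H3}. For the second, use $w^2\le a/r$ on $\varphi-\Pi_\eps\varphi$, use $\int_{Y_k}w^4\le Ca^3$ on the mean, and note that $w\ge1/2$ on $\He$.

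For \eqref{H4}, denote cell means by bars and write
\[
m\varphi z=m\bigl[(\varphi-\bar\varphi)z+\bar\varphi(z-\bar z)\bigr]+(m-\bar m)\bar\varphi\bar z+\bar m\bar\varphi\bar z.
\]
The last term integrates to zero against $\sigma$. In the bracket, give one factor $r^{-1}$ to each function and apply \eqref{H1} and \eqref{H2} with $s=\eps$. For the middle term, use $\|\sigma\|_{4/3}\le C\eps^{13/4}$, $|\bar\varphi|\le\eps^{-3/2}\|\varphi\|_2$ and $|\bar z|\le\eps^{-3/4}\|z\|_4$.
\end{proof}

We now define the corrector. Let $V$ be the matrix with columns $V^i$ and let $Q$ be the row $(Q^i)$, both extended by zero to $T_0$. By boundary regularity, $V$ is Lipschitz and $Q$ is bounded. Let $P_\Gamma$ and $P_G$ be the pressure rows of $\Gamma$ and $G$. Thus $P_\Gamma(y)=y^{\mathrm T}/(4\pi|y|^3)$, $P_G$ is periodic, and columnwise
\[
-\Delta G+\nabla P_G=\Bigl(\sum_{k\in\Z^3}\delta_k-1\Bigr)I.
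\]
Put $Z=V-I+\Gamma M_0$ and $P_Z=Q+P_\Gamma M_0$. The leading term of an exterior Stokes flow is the Stokeslet of its total force \cite[Theorem~V.3.2]{Galdi}. Precisely,
\begin{equation}\label{Z}
|\nabla^jZ(y)|\le C_j|y|^{-2-j},\qquad|\nabla^jP_Z(y)|\le C_j|y|^{-3-j}\qquad(|y|\ge1,\ j\ge0).
\end{equation}
In particular, $Z\in L^2(\R^3)$. Fix $\zeta\in C_c^\infty(B(0,1/2))$ equal to one on $B(0,1/4)$, and set
\[
\Lambda=(I-\cH\eps^2M_0)^{-1},\qquad M_\eps=M_0\Lambda=M_0+\cH\eps^2M_0^2+O(\eps^4).
\]
Define an $\eps$-periodic matrix $N$, with columns $N^i$, and a row $P=(P^i)$ by
\begin{equation}\label{N}
\begin{aligned}
N(x)&=\bigl[-\eps^2G(x/\eps)M_0+\zeta(x/\eps)Z(x/a)\bigr]\Lambda,\\
P(x)&=\bigl[-\eps P_G(x/\eps)M_0+a^{-1}\zeta(x/\eps)P_Z(x/a)\bigr]\Lambda,
\end{aligned}\qquad x\in\eps Y.
\end{equation}
With $\langle\cdot\rangle$ denoting the mean over a period, the stress is $\Sigma^i=2\D N^i-(P^i-\langle P^i\rangle)I$.

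\begin{lemma}[Matched corrector]\label{l:N}
The matrix $N$ is Lipschitz, $\langle\Sigma^i\rangle=0$, and
\begin{gather}
|N|\le Cw,\qquad|\nabla N|+|\Sigma^i|\le Ca^{-1}w^2,\qquad|\dv N^i|\le C\eps^3,\label{N1}\\
|I+N|\le C\eps^4\quad\text{and}\quad|\nabla N|\le C\eps\qquad\text{in the holes},\label{N2}\\
-\dv\Sigma^i=M_\eps\be_i+\Xi^i\ \text{ outside the holes},\qquad|\Xi^i|\le C\eps^2,\label{N3}\\
\langle|N+\eps^2G_\eps M_0|^2\rangle^{1/2}\le C\eps^3,\qquad\langle2\D N^i:\D N^j\rangle=(M_\eps)_{ij}+O(\eps^3).\label{N4}
\end{gather}
Here the holes are those of the full lattice $\eps\Z^3$.
\end{lemma}

\begin{proof}
Let $G_0=G-\Gamma+\cH I$, which is smooth in $B(0,1)$ and vanishes at $0$. Since $\Gamma(x/a)=\eps^2\Gamma(x/\eps)$, the choice of $\Lambda$ gives, for $|x|<\eps/4$,
\[
I+N=\bigl[V(x/a)-\eps^2G_0(x/\eps)M_0\bigr]\Lambda,\qquad P=\bigl[a^{-1}Q(x/a)-\eps(P_G-P_\Gamma)(x/\eps)M_0\bigr]\Lambda.
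\]
This proves \eqref{N2}. It also shows that $\dv N^i=0$ in this ball and that \eqref{N3} holds there with $\Xi^i=0$.

For $|x|\ge\eps/4$, \eqref{Z} shows that the $j$th derivatives of the terms containing $\zeta$ are $O(\eps^{4-j})$ in $N$ and $O(\eps^{3-j})$ in $P$. The remaining terms solve the Stokes system with force $M_\eps\be_i$. This proves \eqref{N3} and the bound on the divergence. In both regions $|N|\le Cw$ and $|\nabla N|+|P|\le Ca^{-1}w^2$. Hence $|\langle P\rangle|\le C\eps\le Ca^{-1}w^2$, which completes \eqref{N1}. Periodicity gives $\langle\Sigma^i\rangle=0$.

The first estimate in \eqref{N4} follows from $\Lambda=I+O(\eps^2)$ and $\|Z(\cdot/a)\|_{L^2(\R^3)}=Ca^{3/2}$. It implies $\langle N\rangle=O(\eps^3)$. The flux of the stress of $(Z,P_Z)$ through $\partial B(0,R)$ does not depend on $R\ge1$ and is $O(R^{-1})$, so it vanishes. By the divergence theorem, $\langle\Xi^i\rangle=0$, where $\Xi^i=0$ in the hole.

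Now multiply \eqref{N3} by $\be_j+N^j$, integrate by parts over the fluid part of a period, and divide by $\eps^3$. By \eqref{N1} and \eqref{N2}, the boundary term on the hole, the term containing $\dv N^j$ and the omitted integrals over the hole are all $O(\eps^4)$. Therefore
\[
\langle2\D N^i:\D N^j\rangle=M_\eps\be_i\cdot(\be_j+\langle N^j\rangle)+\langle\Xi^i\cdot N^j\rangle+O(\eps^4)=(M_\eps)_{ij}+O(\eps^3).\qedhere
\]
\end{proof}

Three corrections are needed to obtain a field in $\V_\eps$. The last two follow the constructions in \cite{A1,DFL}.

\emph{Cutoff at the wall.} By mollifying an indicator function, choose $0\le\chi\le1$ supported in the interior of $\Ce$, equal to one at distance at least $\eps/4$ from $\R^3\setminus\Ce$, with $|\nabla^j\chi|\le C\eps^{-j}$ for $j\le2$. Then $\chi=1$ near $\He$. The set $\Omega\setminus\Ce$ and all cells of $\Ce$ on which $\chi\not\equiv1$ lie in $S_\eps=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<4\eps\}$. The boundary Hardy inequality gives the first of the following estimates for $v\in H^1_0(\Omega)$, and the other two follow from it:
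\begin{equation}\label{strip}
\|v\|_{L^2(S_\eps)}\le C\eps\|\nabla v\|_2,\qquad\|\chi v\|_{H^1}\le C\|v\|_{H^1},\qquad\eps\|\nabla^2(\chi v)\|_2\le C\|v\|_{H^2}.
\end{equation}

\emph{Divergence.} Let $\mathscr B$ be the Bogovski\u\i\ operator of the fixed domain $\Omega$. It is a linear right inverse of the divergence, bounded from the zero-mean functions in $L^p$ to $W_0^{1,p}$ for $1<p<\infty$. It also satisfies $\|\mathscr B\dv z\|_2\le C\|z\|_2$ for $z\in H^1_0$; see \cite[Theorem~10.11]{FN}.

\emph{Values in the holes.} A solenoidal field in $H^1(T_0)$ has a solenoidal extension in $H^1_0(B(0,1))$ that depends linearly and boundedly on it. Indeed, apply any bounded linear extension and remove its divergence, which has zero mean, on the connected set $B(0,1)\setminus\overline{T_0}$. Rescaling to the balls $B(\eps k,a)$ gives a linear map $L:\V\to\V$ such that $Lz=z$ in $\He$ and
\begin{equation}\label{L}
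\|\nabla Lz\|_2+a^{-1}\|Lz\|_2\le C[z],\qquad[z]:=\|\nabla z\|_{L^2(\He)}+a^{-1}\|z\|_{L^2(\He)}.
\end{equation}
By \eqref{H3}, $[z]\le C\|z\|_{H^1}$ for all $z\in H^1$.

For $v\in\V$ we now set
\[
n_v=\chi Nv,\qquad\beta_v=\mathscr B\dv n_v,\qquad\Rs v=(I-L)(v+n_v-\beta_v)=:v+n_v+s_v.
\]

\begin{proposition}[Restriction operator and second-order residual]\label{p:R}
The map $\Rs:\V\to\V_\eps$ is linear, and
\begin{equation}\label{R1}
\|\Rs v\|_{H^1}+\eps^{-2}\|\Rs v-v\|_2\le C\|v\|_{H^1}.
\end{equation}
For $v\in\V^2$,
\begin{gather}
\nabla(\Rs v-v)=\chi v_i\nabla N^i+E_v,\qquad\|s_v\|_{H^1}+\|E_v\|_2\le C\eps^2\|v\|_{H^2},\label{R2}\\
\|n_v+\eps^2G_\eps M_0v\|_2\le C\eps^{5/2}\|v\|_{H^2}.\label{R3}
\end{gather}
For $b\in W^{1,\infty}(\Omega)$ and $z\in\V_\eps$, the residual $\Res[b,v,z]=\af_b(v,z)-\int2b\,\D(\Rs v):\D z$ satisfies
\begin{equation}\label{R4}
|\Res[b,v,z]|\le C\bigl(\eps^2\|b\|_{W^{1,\infty}}+\eps\,\omega_\eps(b)\bigr)\|v\|_{H^2}\|z\|_{H^1}.
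\end{equation}
\end{proposition}

\begin{proof}
By construction, $\Rs v\in\V_\eps$. From \eqref{N1}, \eqref{H3} and \eqref{strip},
\[
\|n_v\|_{H^1}+\eps^{-2}\|n_v\|_2\le C\|v\|_{H^1},\qquad\|w\nabla(\chi v)\|_2\le C\eps^2\|v\|_{H^2}.
\]
Since $\dv n_v=N^i\cdot\nabla(\chi v_i)+\chi v_i\dv N^i$, we obtain
\[
\|\beta_v\|_{H^1}+\eps^{-2}\|\beta_v\|_2\le C\|v\|_{H^1},\qquad\|\dv n_v\|_2+\|\beta_v\|_{H^1}\le C\eps^2\|v\|_{H^2}.
\]
In $\He$ we have $v+n_v=(I+N)v$, so \eqref{N2} and \eqref{H3} give
\begin{equation}\label{hole}
[v+n_v]\le C\eps^4\|v\|_{H^1}.
\end{equation}
Now $s_v=-\beta_v-L(v+n_v-\beta_v)$ and $E_v=N^i\otimes\nabla(\chi v_i)+\nabla s_v$. Thus \eqref{R1} and \eqref{R2} follow from \eqref{L}. The embedding $H^2\subset C^{0,1/2}$ gives $|(1-\chi)v|\le C\eps^{1/2}\|v\|_{H^2}$, so \eqref{R3} follows from \eqref{N4}.

Since $\dv z=0$, we have $2\D N^i:\D z=\Sigma^i:\nabla z$. The field $b\chi v_iz$ vanishes in all holes of the full lattice and can be used as a test field in \eqref{N3}. This gives
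\[
\Res[b,v,z]=\int b\,(M_0v-\chi M_\eps v-\chi v_i\Xi^i)\cdot z-\int2b\,E_v:\D z+\int\Sigma^i\nabla(b\chi v_i)\cdot z.
\]
The first integral is at most $C\|b\|_\infty(\eps^2\|v\|_2\|z\|_2+\|v\|_{L^2(S_\eps)}\|z\|_{L^2(S_\eps)})$. By \eqref{strip} and \eqref{R2}, the first two integrals obey \eqref{R4}.

In the third, expand the derivative and apply \eqref{H4} on each cell, with $\sigma$ an entry of $\Sigma^i$. For $(m,\varphi)=(\partial_jb,\chi v_i)$, H\"older's inequality bounds the sum over cells by
\[
C\bigl(\eps^2\|\nabla b\|_\infty+\eps\,\omega_\eps(b)\bigr)\|v\|_{H^1}\|z\|_{H^1}.
\]
For $(m,\varphi)=(b,\partial_j(\chi v_i))$, we have $|b-\Pi_\eps b|\le C\eps\|\nabla b\|_\infty$ in $\Ce$ and $\|\varphi\|_2+\eps\|\nabla\varphi\|_2\le C\|v\|_{H^2}$. Separating the cells on which $\chi\equiv1$ and using \eqref{strip}, we also get
\[
\sum_k\|\nabla\varphi\|_{L^2(Y_k)}\|z\|_{L^2(Y_k)}\le\|\nabla^2v\|_2\|z\|_2+\|\nabla^2(\chi v)\|_2\|z\|_{L^2(S_\eps)}\le C\|v\|_{H^2}\|z\|_{H^1}.
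\]
This part is therefore at most $C\eps^2\|b\|_{W^{1,\infty}}\|v\|_{H^2}\|z\|_{H^1}$.
\end{proof}

The lower bounds and the expansion need the leading part of the residual. For a continuous compactly supported function $h$, define the quadrature error
\[
\Qe[h]=\eps^3\sum_{k\in\Z^3}h(\eps k)-\int_{\R^3}h.
\]

\begin{proposition}[Leading part of the residual]\label{p:fine}
Fix $b\in W^{1,\infty}(\Omega)$, $v\in\V^2$ and $\phi\in C^\infty_{c,\sigma}$. Then $\|s_v\|_2=o(\eps^2)$, $\eps^{-2}(\Rs v-v)\rightharpoonup0$ in $L^2$, and
\begin{equation}\label{fine}
\Res[b,v,\Rs\phi]=-\Qe[b\,M_0v\cdot\phi]-\cH\eps^2\int b\,M_0^2v\cdot\phi+o(\eps^2).
\end{equation}
If $b\in W^{2,\infty}(\Omega)$, the quadrature term is $o(\eps^2)$.
\end{proposition}

\begin{proof}
Since $G\in L^2(Y)$ has zero mean, \eqref{R3} shows that $\eps^{-2}n_v\rightharpoonup0$ in $L^2$. The family $\eps^{-2}\dv n_v$ is bounded in $L^2$, so it also tends weakly to zero. Thus $\eps^{-2}\beta_v\to0$ weakly in $H^1$ and strongly in $L^2$. Together with \eqref{L} and \eqref{hole}, this proves the first two assertions.

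Next we show that $E_v$ does not concentrate near the holes:
\begin{equation}\label{nonc}
\int a^{-1}w^2|E_v|=o(\eps^2).
\end{equation}
By \eqref{w} and \eqref{R2}, it suffices to consider $v\in\V^2\cap W^{1,\infty}$. This space is dense in $\V^2$ by $W^{2,4}$ regularity for the Stokes system. For such $v$ we have $|\nabla(\chi v)|\le C$, and hence
\[
\|N^i\otimes\nabla(\chi v_i)\|_{5/2}+\|\nabla\beta_v\|_{5/2}\le C\eps^2.
\]
By \eqref{w}, these two parts of $E_v$ contribute $O(\eps^{13/5})$ to \eqref{nonc}. Since $r\le a$ in $\He$, \eqref{H1} and H\"older's inequality give
\[
[\beta_v]\le C|\He|^{1/10}\|\nabla\beta_v\|_{5/2}+C\|\beta_v\|_2=o(\eps^2).
\]
So the remaining part $\nabla L(v+n_v-\beta_v)$ is $o(\eps^2)$ in $L^2$, and \eqref{nonc} follows.

Write $\delta_v=\Rs v-v$. By definition,
\[
\Res[b,v,\Rs\phi]=\int b\,M_0v\cdot\phi-\int2b\,\D\delta_v:\D\delta_\phi+\int b\,M_0v\cdot\delta_\phi+\int\delta_v\cdot\dv(2b\D\phi).
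\]
The last two integrals are $o(\eps^2)$ by weak convergence. Let $h_{ij}=bv_i\phi_j\in W^{1,6}$. For small $\eps$, $\chi=1$ on all cells that meet the support of $\phi$. Hence \eqref{R2} and \eqref{nonc} give
\[
\int2b\,\D\delta_v:\D\delta_\phi=\int 2h_{ij}\,\D N^i:\D N^j+o(\eps^2).
\]
Replacing $h=h_{ij}$ by $h(\eps k)$ on each cell costs at most a constant times
\[
e_\eps(h)=\sum_{k\in\Ke}\int_{Y_k}|h-h(\eps k)|\,a^{-2}w^4.
\]
Morrey's inequality $|h-h(\eps k)|\le Cr^{1/2}\|\nabla h\|_{L^6(Y_k)}$ yields $e_\eps(h)\le Ca^{3/2}\eps^{-5/2}\|\nabla h\|_6=C\eps^2\|\nabla h\|_6$. For Lipschitz $h$, direct integration gives $e_\eps(h)=O(\eps^3|\log\eps|)$. By density, $e_\eps(h)=o(\eps^2)$ for each $h\in W^{1,6}$. Now \eqref{N4} gives
\[
\int2b\,\D\delta_v:\D\delta_\phi=\eps^3\sum_k\bigl(b\,(M_0+\cH\eps^2M_0^2)v\cdot\phi\bigr)(\eps k)+o(\eps^2),
\]
which proves \eqref{fine}.

Finally, $-\frac12\Delta\operatorname{tr}G=\sum_k\delta_k-1$. For compactly supported $h\in H^2$ we therefore have $\Qe[h]=-\frac12\eps^2\int(\operatorname{tr}G_\eps)\Delta h=o(\eps^2)$.
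\end{proof}

\section{Thermal stability}\label{s:th}

\begin{lemma}[Conductivity defect]\label{l:th}
For $v\in\V$,
\[
\|\Theta_\eps v\|_{H^1\cap L^\infty}\le C\|v\|_2,\qquad\|\Theta_\eps v-\Theta v\|_{H^1\cap L^\infty}\le C\eps^3|\log\eps|\,\|v\|_{H^1}.
\]
\end{lemma}

\begin{proof}
The first estimate combines the energy estimate with Stampacchia's $L^\infty$ bound for uniformly elliptic equations with $L^2$ source \cite{St}. The Neumann version is proved in \cite[Lemma~4.2]{PW}.

For the second, let $\|v\|_{H^1}=1$ and $\theta=\Theta_\eps v-\Theta v$. Then $|\nabla\Theta v|\le C$ by \eqref{Theta}, and
\[
\int\kappa_\eps\nabla\theta\cdot\nabla\varphi=(\kf-\ks)\int_{\He}\nabla\Theta v\cdot\nabla\varphi\qquad\text{for all }\varphi\in H^1(\Omega).
\]
The choice $\varphi=\theta$ gives $\|\theta\|_{H^1}\le Ca$. For $k\ge k_0:=2|\Omega|^{-1/2}\|\theta\|_2$, put
\[
\varphi_k=(|\theta|-k)_+\operatorname{sgn}\theta,\qquad m(k)=|\He\cap\{|\theta|>k\}|.
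\]
The function $\varphi_k$ vanishes on at least three quarters of $\Omega$. Testing with it and using Poincar\'e's inequality gives
\begin{equation}\label{lev}
\|\varphi_k\|_{H^1}\le Cm(k)^{1/2}.
\end{equation}
By \eqref{H3} and by Sobolev's inequality, respectively, for $l>k\ge k_0$,
\[
(l-k)\,m(l)^{1/2}\le Ca\,m(k)^{1/2},\qquad(l-k)\,m(l)^{1/6}\le C\,m(k)^{1/2}.
\]
The first inequality shows that $m$ is at least halved whenever the level rises by a fixed multiple of $a$. Thus $m(k_1)\le a^3$ for some $k_1\le Ca|\log\eps|$. The second reads $m(l)\le C(l-k)^{-6}m(k)^3$. Stampacchia's iteration lemma \cite[Lemme~4.1]{St} then gives $m(k_2)=0$ for some $k_2\le k_1+Cm(k_1)^{1/3}\le k_1+Ca$. By \eqref{lev}, $|\theta|\le k_2$ in all of $\Omega$.
\end{proof}

\section{Relative energy and proof of the main theorem}\label{s:rel}

From now on we abbreviate
\[
\begin{gathered}
b=\mu(\tf),\qquad b_\eps=\mu(\te),\qquad U=\Rs u,\qquad\delta=U-u=n_u+s_u,\\
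q=\re-\rho,\qquad e=\ue-U,\qquad d=\ue-u=e+\delta.
\end{gathered}
\]
By \eqref{Theta}, $\tf\in L^\infty W^{2,\infty}$ and $b\in L^\infty W^{1,\infty}$. The effective momentum equation and the difference of the continuity equations read
\begin{gather}
\int(\rho(f-A)-\tf g)\cdot z=\af_b(u,z)\qquad(z\in\V),\label{weff}\\
\partial_tq+\dv(q\ue)=-d\cdot\nabla\rho.\label{q}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We start from two standard relations. Since $q$ is bounded and $\ue\in L^2\V$, equation \eqref{q} can be renormalized \cite{DL}, as in the proof of \cite[Lemma~5.1]{PW}. This gives
\begin{equation}\label{qe}
\|q(\tau)\|_2^2=\|q(0)\|_2^2-2\int_0^\tau\!\!\int q\,d\cdot\nabla\rho.
\end{equation}
Next, test the momentum equation with $U$ and the continuity equation with $|U|^2/2$, and combine them with the energy inequality. For a.e.\ $\tau$,
\begin{equation}\label{rel}
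\begin{gathered}
\frac12\int\re|e|^2(\tau)+\int_0^\tau\!\!\int2b_\eps|\D e|^2\le\frac12\int\re^0|e(0)|^2+\int_0^\tau J,\\
J=\int\bigl[\re(f-\partial_tU-\ue\cdot\nabla U)-\te g\bigr]\cdot e-\int2b_\eps\D U:\D e.
\end{gathered}
\end{equation}
This is \cite[Lemma~5.2]{PW}, stated there for $U\in W^{1,\infty}(0,T;\V_\eps)$. Every term is continuous with respect to $U$ in $H^1(0,T;\V_\eps)$, and our $U$ belongs to this space by \eqref{R1}.

We have $\partial_tU+\ue\cdot\nabla U=A+\partial_t\delta+d\cdot\nabla U+u\cdot\nabla\delta$. Using \eqref{weff} with $z=e$, we get $J=\Res[b,u,e]+J_1+J_2+J_3+J_4$, where
\begin{align*}
J_1&=-\int2(b_\eps-b)\D U:\D e-\int(\te-\tf)g\cdot e,& J_2&=\int\bigl(q(f-A)-\re\partial_t\delta\bigr)\cdot e,\\
J_3&=-\int\re(d\cdot\nabla U)\cdot e,& J_4&=-\int\re(u\cdot\nabla\delta)\cdot e.
\end{align*}
Put $y=\|q\|_2+\|e\|_2+\eps^2$ and $\lambda=1+\|\partial_tu\|_{H^1}\in L^2(0,T)$. By \eqref{R1}, $\|d\|_2\le Cy$ and $\|\nabla U\|_2\le C$. Since $\te-\tf=\Theta_\eps d+(\Theta_\eps-\Theta)u$, Lemma~\ref{l:th} gives
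\begin{equation}\label{temp}
\|\te-\tf\|_{H^1\cap L^\infty}+\|b_\eps-b\|_\infty\le C(\|d\|_2+\eps^2).
\end{equation}
Hence $|J_1|\le Cy\|e\|_{H^1}$. We also have $\|f-A\|_3\le C\lambda$, and \eqref{R1} applied to $\partial_tu$ gives $\|\partial_t\delta\|_2\le C\eps^2\lambda$. Hence $|J_2|\le C\lambda y\|e\|_{H^1}$.

In $J_3$, write $d=e+s_u+n_u$. By \eqref{R2} and \eqref{H3},
\[
|J_3|\le C\bigl(\|e\|_4^2+\|s_u\|_4\|e\|_4+\|we\|_{L^2(\Ce)}\bigr)\le C\|e\|_2^{1/2}\|e\|_{H^1}^{3/2}+C\eps^2\|e\|_{H^1}.
\]

In $J_4$, write $\re=\rho+q$. The part with $\rho$ equals $\int\delta\cdot(u\cdot\nabla)(\rho e)$, which is at most $C\eps^2\|e\|_{H^1}$. Since $|q|\le C$, \eqref{R2} bounds the part with $q$ by
\[
C\eps^2\|e\|_2+C\int_{\Ce}ar^{-2}|q||e|.
\]
Where $r\ge\eps^2$ we have $ar^{-2}\le\eps r^{-1}$. By \eqref{H2} with $s=\eps$, this region contributes at most $C\|q\|_2\|e\|_{H^1}$. On $D=\Ce\cap\{r<\eps^2\}$, two applications of \eqref{H2} with $s=\eps^2$ give
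\[
\int_Dar^{-2}|q||e|\le Ca\|r^{-1}\|_{L^2(D)}\|r^{-1}e\|_{L^2(D)}\le Ca\,\eps^{-1/2}\eps^{-1/2}\|e\|_{H^1}=C\eps^2\|e\|_{H^1}.
\]
Thus $|J_4|\le Cy\|e\|_{H^1}$.

Estimate the residual by \eqref{R4}, add \eqref{qe} to \eqref{rel}, and use the inequalities of Korn and Young. For $\mathscr E=\|q\|_2^2+\|e\|_2^2$ we obtain
\[
\mathscr E(\tau)+\int_0^\tau\|e\|_{H^1}^2\le C\mathscr E(0)+C\int_0^\tau\lambda^2(\mathscr E+\eps^4)+C\eps^2\int_0^\tau\omega_\eps(b)^2.
\]
Since $\mathscr E(0)\le C(\Ie^2+\eps^4)$, Gronwall's lemma, \eqref{R1} and \eqref{temp} prove \eqref{main}.

Cell averages converge in $L^4$, and $\omega_\eps(b)\le C$. By dominated convergence, $\|\omega_\eps(b)\|_{L^2(0,T)}\to0$. If $\mu\in C^{1,\gamma}$, then $\nabla b=\mu'(\tf)\nabla\tf\in L^\infty C^{0,\gamma}$, so $\omega_\eps(b)\le C\eps^\gamma$.
\end{proof}

The next two sections use an exact equation for the error. Put $h=e+s_u$, so that $d=n_u+h$. By Proposition~\ref{p:R},
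\begin{equation}\label{h}
\|h\|_{L^\infty L^2}+\|h\|_{L^2H^1}\le C(\Err+\eps^2).
\end{equation}

\begin{lemma}[Error equation]
Let $\phi\in C^\infty_{c,\sigma}$ and $\psi=\Rs\phi$. Then $\int\re d\cdot\psi$ has an absolutely continuous representative with initial value $\int\re^0(\ue^0-u_0)\cdot\psi$, and
\begin{equation}\label{err}
\begin{aligned}
\ddt\int\re d\cdot\psi={}&\int\re d\cdot(\ue\cdot\nabla\psi)+\int\bigl[q(f-A)-\re d\cdot\nabla u-(\te-\tf)g\bigr]\cdot\psi\\
&-\int2(b_\eps-b)\D\ue:\D\psi-\af_b(\phi,e)+\Res[b,\phi,e]+\Res[b,u,\psi].
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{conv}
|d||\ue|\le C(|d|+w+|h|^2),\qquad\bigl\||h|^2\bigr\|_{L^{4/3}L^2}\le C(\Err+\eps^2)^2.
\end{equation}
\end{lemma}

\begin{proof}
Test the microscopic momentum equation with $\psi$ and the continuity equation with $u\cdot\psi$. Both are admissible by density. Subtraction gives
\[
\ddt\int\re d\cdot\psi=\int\re d\cdot(\ue\cdot\nabla\psi)+\int\bigl[\re(f-A-d\cdot\nabla u)-\te g\bigr]\cdot\psi-\int2b_\eps\D\ue:\D\psi.
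\]
Now use \eqref{weff} with $z=\psi$, together with the identity
\[
\int2b\,\D\ue:\D\psi=\af_b(u,\psi)-\Res[b,u,\psi]+\af_b(\phi,e)-\Res[b,\phi,e],
\]
which follows from $\ue=U+e$. This proves \eqref{err}. The first bound in \eqref{conv} follows from $|u|\le C$ and $|n_u|\le Cw\le C$. The second follows from \eqref{h} and $\|h\|_4^2\le C\|h\|_2^{1/2}\|h\|_{H^1}^{3/2}$.
\end{proof}

\section{Lower bounds}\label{s:low}

\begin{proof}[Proof of Theorem~\ref{t:low}(i)]
By Theorem~\ref{t:main} and \eqref{h}, $\|h\|_{L^2H^1}=o(\eps)$. The field $\Psi_\eps=G_\eps M_0\Pi_\eps u$ has zero mean on each cell, and \eqref{const} gives $\|\Psi_\eps\|_{L^2L^2}\to c_*\|M_0u\|_{L^2L^2}$. By Poincar\'e's inequality on the cells,
\[
\Bigl|\int_0^T\!\!\int h\cdot\Psi_\eps\Bigr|\le C\eps\|\nabla h\|_{L^2L^2}=o(\eps^2).
\]
Since $|u-\Pi_\eps u|\le C\eps^{1/2}$ in $\Omega$, \eqref{R3} gives $\|n_u+\eps^2\Psi_\eps\|_{L^2L^2}\le C\eps^{5/2}$. Therefore
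\[
\int_0^T\!\!\int d\cdot\Psi_\eps=-\eps^2\|\Psi_\eps\|^2_{L^2L^2}+o(\eps^2),
\]
and the Cauchy--Schwarz inequality proves the first claim.

For arbitrary data, weak continuity at $t=0$ gives $\Ie\le\Err$. If $\eps^{-2}\Err\to0$ along a sequence, the first claim applies along that sequence and forces $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:low}(ii) and (iii)]
We first construct a smooth flow that solves \eqref{eff} for every Lipschitz law $\mu$, with a suitable force. Fix balls $B\subset\subset B'\subset\subset\Omega$ and let $\xi=M_0^{-1}\be_2$. Choose $u\in C^\infty_{c,\sigma}$ equal to $\xi$ in $B'$, for instance the curl of a cutoff of $\frac12\xi\times x$. By cutting off a quadratic polynomial, choose $\Phi\in C_c^\infty(B')$ with $\xi\cdot\nabla\Phi=x_1$ in $B$. Set
\[
\begin{gathered}
\rho=\rho_{\min},\qquad p=0,\qquad\tf=\xi\cdot\nabla\Phi,\qquad F=-\kf\Delta\Phi,\\
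f=u\cdot\nabla u+\rho^{-1}\bigl(-\mu(0)\Delta u+\mu(\tf)M_0u+\tf\nabla F\bigr).
\end{gathered}
\]
Then $\tf$ has compact support and zero mean, and $-\kf\Delta\tf=\xi\cdot\nabla F=u\cdot\nabla F$. Since $\D u=0$ on the support of $\tf$, we have $\dv(2\mu(\tf)\D u)=\mu(0)\Delta u$. Thus \eqref{eff} holds, and $f$ is Lipschitz.

Next we bound the quadrature error by the velocity error. For well-prepared data, Theorem~\ref{t:main} gives $\Err\le C\eps$. Since $\nabla\rho=0$, \eqref{qe} gives $\|q\|_{L^\infty L^2}\le C\eps^2$. Take $\phi=(\partial_2\varphi,-\partial_1\varphi,0)$, where $\varphi\in C_c^\infty(B)$ satisfies $\int\varphi\cos x_1=1$. Then $H=\phi_2\sin x_1$ has integral one.

Integrate \eqref{err} against a function in $C_c^\infty(0,T)$ with integral one. We have $\|\psi\|_{H^1}+\|\ue\|_{L^2H^1}\le C$. Integration by parts gives $|\af_b(\phi,e)|\le C\|e\|_2$, and \eqref{R4} gives $|\Res[b,\phi,e]|\le C\eps\|e\|_{H^1}$. Together with \eqref{temp} and \eqref{conv}, these bounds show that every term other than the last is at most $C(\|d\|_{L^2L^2}+\eps^2)$. The last term does not depend on time. Since $bM_0u=\mu(x_1)\be_2$ in $B$, \eqref{fine} yields
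\begin{equation}\label{quad}
|\Qe[\mu(x_1)\phi_2]|\le C\bigl(\|\ue-u\|_{L^2L^2}+\eps^2\bigr).
\end{equation}

It remains to choose $\mu$. Given $c_n\ge0$ with $\sum_{n\ge1}c_n\le1$, let
\[
\mu(s)=2+\sin s\sum_{n\ge1}c_n2^{-n}\cos(2\pi2^ns).
\]
Then $1\le\mu\le3$ and $\mu\in C^1\cap W^{1,\infty}$. For $\eps=2^{-j}$, Poisson summation with $\widehat H(\eta)=\int He^{-2\pi\mathrm i\,\eta\cdot x}$ gives
\[
\Qe[H\cos(2\pi2^nx_1)]=\frac12\sum_\pm\sum_{m\ne0}\widehat H(2^jm\pm2^n\be_1).
\]
If $n<j$, each frequency has modulus at least $2^{j-1}|m|$. If $n\ge j$, then for each sign the frequencies are distinct points of $2^j\Z^3$, and one of them is zero. As $\widehat H$ decays rapidly, the right-hand side equals $\mathbf 1_{\{n\ge j\}}+O(\eps^4)$, uniformly in $n$. Also $\Qe[\phi_2]=O(\eps^4)$. Hence
\[
\Qe[\mu(x_1)\phi_2]=\sum_{n\ge j}c_n2^{-n}+O(\eps^4),
\]
and \eqref{quad} gives
\[
\|\ue-u\|_{L^2L^2}\ge c\,c_j\,\eps-C\eps^2\qquad(\eps=2^{-j}).
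\]

For (ii), take $c_n=(2^\gamma-1)2^{-\gamma n}$. Then $\mu\in C^{1,\gamma}$, because $\sum_nc_n\min\{1,2^nt\}\le Ct^\gamma$ for $t>0$. For (iii), choose $n_1<n_2<\cdots$ so that $c_{n_l}:=l\,(\varpi(2^{-n_l})+2^{-n_l})\le2^{-l}$, and let all other $c_n$ vanish.
\end{proof}

\section{Second-order limit}\label{s:exp}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
The assertion about \eqref{canon} follows from $|\He|\le C\eps^6$ and Proposition~\ref{p:fine}. In general, Theorem~\ref{t:main} gives $\Err\le C\eps^2$. Along a subsequence,
\[
\eps^{-2}q\rightharpoonup^*\rho_1\ \text{ in }L^\infty L^2,\qquad\eps^{-2}e\rightharpoonup^* u_1\ \text{ in }L^\infty L^2\cap L^2\V.
\]
By Proposition~\ref{p:fine}, $\eps^{-2}\delta(t)\rightharpoonup0$ in $L^2$ for a.e.\ $t$, with a uniform bound. Hence $\eps^{-2}d\rightharpoonup u_1$ in $L^2L^2$. By \eqref{w} and \eqref{h}, $\eps^{-2}d$ is also bounded in $L^2L^{5/2}$.

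Fix $\phi\in C^\infty_{c,\sigma}$. By \eqref{w} and \eqref{R2}, $\psi=\Rs\phi$ tends to $\phi$ weakly in $H^1$ and strongly in $L^6\cap W^{1,5/3}$.

\emph{Strong convergence.} By \eqref{err}, \eqref{conv} and \eqref{R4}, the functions $m_\eps=\eps^{-2}\int\re d\cdot\psi$ are bounded in $W^{1,4/3}(0,T)$. They are therefore precompact in $C[0,T]$. Since $\re\psi\to\rho\phi$ in $L^\infty L^2$, we have $m_\eps-\eps^{-2}\int\rho e\cdot\phi\to0$ in $L^2(0,T)$. Thus $z_\eps=\eps^{-2}e-u_1$ satisfies $\int\rho z_\eps\cdot\phi\to0$ strongly in $L^2(0,T)$.

We conclude by projection, as in \cite[Appendix~B]{PW}. Let $(\phi_i)\subset C^\infty_{c,\sigma}$ be an orthonormal basis of the $L^2$ closure $L^2_\sigma$ of $\V$, and let $\mathbb P_K$ project onto its first $K$ elements. Then
\[
\int_0^T\!\!\int\rho|z_\eps|^2\le\sum_{i\le K}\int_0^T\Bigl(\int\rho z_\eps\cdot\phi_i\Bigr)\Bigl(\int z_\eps\cdot\phi_i\Bigr)+C\|I-\mathbb P_K\|_{\V\to L^2}.
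\]
The sum tends to zero with $\eps$. The last term tends to zero as $K\to\infty$, because $\V$ embeds compactly in $L^2$. So $\eps^{-2}e\to u_1$ in $L^2L^2$. With \eqref{R3} and $\|s_u\|_{L^2L^2}=o(\eps^2)$, this gives the expansion of $\ue$. The formula for the limit of the norm follows from \eqref{const} and $G_\eps\rightharpoonup0$.

For the temperature, write $\te-\tf=\Theta d+(\Theta_\eps-\Theta)\ue$. By Lemma~\ref{l:th}, the second term is $o(\eps^2)$ in $L^2(H^1\cap L^\infty)$. By \eqref{Theta}, $\Theta$ is compact from $L^2_\sigma$ to $H^1\cap L^\infty$, so the same holds for $\Theta\delta$. This gives the expansion of $\te$ with $\tf_1=\Theta u_1$. It follows that
\[
\eps^{-2}(b_\eps-b)\to b_1:=\mu'(\tf)\tf_1\ \text{ in }L^2L^\infty,\qquad b_1\in L^2W^{1,\infty}.
\]

\emph{The limit equations.} Dividing \eqref{q} by $\eps^2$ and passing to the limit gives the first equation of \eqref{lin}, with datum $\rho_1^0$. Now divide \eqref{err} by $\eps^2$ and pass to the limit in distributions in time.

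In the first integral, \eqref{conv} allows us to replace $\nabla\psi$ by $\nabla\phi$. Indeed, $\nabla(\psi-\phi)$ tends to zero in $L^{5/3}$ and is bounded in $L^2$. The first two integrals then consist of products of a weakly and a strongly convergent factor. The third integral has the same limit as
\[
\int2b_1\D U:\D\psi=\af_{b_1}(u,\psi)-\Res[b_1,u,\psi],
\]
namely $\af_{b_1}(u,\phi)$. By \eqref{R4}, $\eps^{-2}\Res[b,\phi,e]\to0$. By Proposition~\ref{p:fine} and dominated convergence, $\eps^{-2}\Res[b,u,\psi]\to-\cH\int bM_0^2u\cdot\phi$. We arrive at
\begin{equation}\label{wlin}
\begin{aligned}
\ddt\int\rho u_1\cdot\phi={}&\int\rho u_1\cdot(u\cdot\nabla\phi)-\af_b(u_1,\phi)-\af_{b_1}(u,\phi)\\
&+\int\bigl[\rho_1(f-A)-\rho u_1\cdot\nabla u-\tf_1g-\cH bM_0^2u\bigr]\cdot\phi,
\end{aligned}
\end{equation}
with initial value $\lim m_\eps(0)=\int\rho_0u_1^0\cdot\phi$. This is the weak form of the momentum equation in \eqref{lin}.

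\emph{Uniqueness.} Let $(\rho_1,u_1)$ now denote the difference of two solutions. The transport estimate of \cite{DL} gives $\|\rho_1(t)\|_2\le C\int_0^t\|u_1\|_2$. By \eqref{wlin}, $\partial_t(\rho u_1)\in L^2\V^*$. Since $\rho$ is Lipschitz, mollification in time justifies testing with $u_1$. Using $\|b_1\|_\infty\le C\|u_1\|_2$, we get
\[
\frac12\ddt\int\rho|u_1|^2+\af_b(u_1,u_1)\le C\bigl(\lambda\|\rho_1\|_2+\|u_1\|_2\bigr)\|u_1\|_{H^1}.
\]
Gronwall's lemma shows that the difference vanishes. Consequently the whole family converges.
\end{proof}

\begin{remark}[Sharpness for the density and the temperature]
These two errors can also be of exact order $\eps^2$. Take $\mu\equiv1$, $0\ne u_0\in\V^2$, the solution of Proposition~\ref{p:ex}, and the data \eqref{canon}. The last energy estimate, with the source term retained, gives $\|\rho_1(t)\|_2+\|u_1(t)\|_2\le Ct$. By \eqref{wlin}, $u_1(t)/t$ converges weakly as $t\to0$ to the field $z\in L^2_\sigma$ determined by
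\[
\int\rho_0z\cdot\phi=-\cH\int M_0^2u_0\cdot\phi\qquad(\phi\in L^2_\sigma).
\]
For a constant $\rho_0=\bar\rho\in(\rho_{\min},\rho_{\max})$, the choice $\phi=u_0$ shows that some component $z_i$ is not identically zero. This persists for $\rho_0=\bar\rho+\eta x_i$ with small $\eta>0$. Take this density and $F=x_i$. If $\tf_1\equiv0$, then $u_1\cdot\be_i\equiv0$. If $\rho_1\equiv0$, then $\dv(\rho u_1)\equiv0$. Either identity would force $z_i\equiv0$, so neither $\rho_1$ nor $\tf_1$ vanishes identically.
\end{remark}

\appendix
\section{Local strong solvability without compatibility conditions}\label{s:app}

The a priori estimates follow the scheme of \cite{ChoeKim,ChoKim}. The Stokes pressure is handled by an interpolation argument in the spirit of \cite{GMT}.

\begin{proof}[Proof of Proposition~\ref{p:ex}]
Write the Stokes operator on $\V^2$ as $\mathsf Av=-\Delta v+\nabla\pi_v$, where $\pi_v$ has zero mean. The map $v\mapsto\pi_v$ is compact from $\V^2$ to $L^2$. Hence, for every $\eta>0$,
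\begin{equation}\label{pi}
\|\pi_v\|_2\le\eta\|\mathsf Av\|_2+C_\eta\|v\|_2.
\end{equation}
Let $\V_n\subset W^{2,6}$ be spanned by the first $n$ eigenfunctions of $\mathsf A$. We seek $u(t)\in\V_n$, starting from the projection of $u_0$, that satisfies \eqref{weff} for $z\in\V_n$. Here $\rho$ is $\rho_0$ transported by $u$, and $\tf=\Theta u$. The coefficients depend Lipschitz continuously on the curve $u$, so Picard iteration gives a local solution, as in \cite[Appendix~B]{PW}. Its derivative $u_t$ is Lipschitz in time. Put
\[
X=1+\|u\|_{H^1}^2+\int\rho|u_t|^2,
\]
and let $K$ denote nondecreasing functions that do not depend on $n$.

Test with $\mathsf Au$. Integration by parts gives
\[
\af_b(u,\mathsf Au)=\int b|\mathsf Au|^2+\int(\pi_u\nabla b-2\D u\,\nabla b+bM_0u)\cdot\mathsf Au.
\]
We have $\|\nabla b\|_\infty\le C\|u\|_{H^1}$ and $\|u\cdot\nabla u\|_2\le C\|u\|_{H^1}^{3/2}\|u\|_{H^2}^{1/2}$. Choosing $\eta$ in \eqref{pi} as a small multiple of $X^{-1/2}$, we obtain $\|u\|_{H^2}\le K(X)$.

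Next, differentiate the Galerkin equation in time, test with $u_t$, and use $\rho_t=-\dv(\rho u)$:
\begin{align*}
\frac12\ddt\int\rho|u_t|^2+\af_b(u_t,u_t)={}&\int\rho u\cdot\nabla\bigl[(f-u_t-u\cdot\nabla u)\cdot u_t\bigr]-\af_{b_t}(u,u_t)\\
&+\int\bigl(\rho f_t-\rho u_t\cdot\nabla u-(\Theta u_t)g\bigr)\cdot u_t.
\end{align*}
Since $\|b_t\|_\infty\le C\|u_t\|_2$ and $\|u\cdot\nabla u\|_{H^1}\le C\|u\|_{H^2}^2$, the right-hand side is at most $K(X)\|u_t\|_{H^1}$. Therefore
\[
X'+c\|u_t\|^2_{H^1}\le K(X).
\]
At $t=0$, the field $\mathcal L_bu$ is bounded in $L^2$ uniformly in $n$. Testing the undifferentiated equation with $u_t(0)$ thus bounds $X(0)$. Hence the approximations exist on a common interval $[0,T_*]$ and are bounded in $L^\infty\V^2\cap H^1(0,T_*;\V)$.

Along a subsequence, the velocities converge in $C([0,T_*];\V)$, the viscosities converge uniformly, and the densities converge weakly-$*$. This suffices to pass to the limit in the conservative form \eqref{eff}. The momentum equation then gives a pressure $p\in L^\infty H^1$. Dividing it by $b$, we find
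\[
-\Delta u+\nabla(p/b)=b^{-1}\bigl(\rho(f-A)-\tf g+2\D u\,\nabla b\bigr)-M_0u-pb^{-2}\nabla b\in L^2L^6.
\]
The $W^{2,6}$ estimate for the Dirichlet Stokes problem \cite[Theorem~IV.6.1]{Galdi} gives $u\in L^2W^{2,6}\subset L^2W^{1,\infty}$. The flow of $u$ is therefore bi-Lipschitz. By uniqueness for the transport equation, $\rho$ is $\rho_0$ composed with the inverse flow. Hence $\nabla\rho$ and $\partial_t\rho=-u\cdot\nabla\rho$ are bounded.
\end{proof}

\end{document}
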